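# Invariant tori and the arrest of thermalization in two-dimensional Galerkin truncated magnetohydrodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the long-time dynamics of Galerkin truncated ideal magnetohydrodynamics (MHD) in a two-dimensional periodic box with a uniform magnetic field $b_0$. Simulations have suggested that this field delays the approach to absolute equilibrium without preventing it. We prove that a strong enough field does prevent it. At any fixed resolution above a small minimum, and for all but finitely many aspect ratios, quasi-periodic invariant tori fill a fraction of phase space that tends to one as $b_0\to\infty$. On these tori the mean shear and the energy at each parallel wavenumber are conserved up to $O(1/b_0)$ for all times, and the time-averaged spectrum is an explicit function of the initial data. In particular, the truncated system is not ergodic on most surfaces of constant energy and cross helicity.

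## I. Introduction

Much of the statistical theory of turbulence starts from an ideal fluid with finitely many Fourier modes. Since Lee [1] and Kraichnan [2], such a system has been assumed to forget everything about its initial state except its quadratic invariants. The resulting absolute equilibria were obtained for two-dimensional (2D) MHD by Fyfe and Montgomery [3], and the route toward them is known to mimic dissipative turbulence [4]. That equilibrium is eventually reached remains a hypothesis, supported by computation.

A uniform magnetic field puts this hypothesis to a severe test, because it slows the nonlinear dynamics [5]. Krstulovic, Brachet and Pouquet [6] integrated the truncated equations with such a field. They observed a partial, apparently one-dimensional, thermalization, and asked whether it could last, as in the Fermi–Pasta–Ulam–Tsingou problem. A longer run at $b_0=16$ approached equipartition, and they concluded that equilibration is only delayed.

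Other studies point to long memory without settling the matter. Resonant Alfvén triads contain a mode with $k_\parallel=0$ and carry no energy along the field [7], so that the waves may be enslaved to those modes [8]. In 2D this leads to a linear kinetic equation that conserves the energy at each $k_\parallel$, but which ceases to be valid at late times [9]. Broken or delayed ergodicity has been reported numerically for the gravest modes of truncated MHD [10, 11], and invariant tori have been proposed on numerical grounds for other truncated models [12]. Non-ergodicity has been proved for the untruncated three-dimensional Euler equation [13], using frozen-in invariants that truncation destroys. We know of no earlier theorem on the infinite-time fate of truncated MHD in a strong field.

In this paper we show that, for a generic aspect ratio and a strong enough field, most solutions never thermalize. The proof belongs to the Kolmogorov–Arnold–Moser (KAM) theory of reversible systems [14, 15], with a nondegeneracy condition of Rüssmann's type [16]. The frequencies live on several time scales, as in [17, 18], and obey exact trace identities similar to Herman's resonance in the planetary problem [19]. The new work consists in showing, at arbitrary resolution, that these are the only identities and that the nonlinear frequency shift removes them.

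The next section sets up the equations, and §III states the result. The frequencies are computed in §IV and shown to be nondegenerate in §V. The tori are constructed in §VI, and §VII concludes. The KAM iteration is given in the Appendix.

## II. The procedure

The box is $[0,2\pi/\mu]\times[0,2\pi]$, with the uniform field along $x$ and aspect ratio $\mu>0$. We keep the wavevectors $(\mu m,\eta)$ with indices in

$$\Lambda=\{(m,\eta)\in\mathbb Z^2\setminus\{0\}:\ |m|\le M,\ |\eta|\le N_{|m|}\},$$

where

$$M\ge2,\qquad N_0\ge N_1\ge\dots\ge N_M\ge0,\qquad N_{M-1}\ge7. \tag{1}$$

This covers rectangular truncations, as well as the disc $m^2+\eta^2<k_{\max}^2$ for every $k_{\max}>25$.

Let $(v,w)$ be the spatial mean of $v\cdot\bar w$, and let $P$ be the orthogonal projection on divergence-free fields with modes in $\Lambda$. Put $A(v)w=P(v\cdot\nabla w)$, so that $A(v)^*=-A(\bar v)$. For the Elsässer fluctuations $z^\sigma=\mathbf u+\sigma\mathbf b$, $\sigma=\pm$, the truncated equations read

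$$\partial_tz^\sigma=\sigma b_0\,\partial_xz^\sigma-A(z^{-\sigma})z^\sigma. \tag{2}$$

They preserve phase-space volume and $E^\sigma=\|z^\sigma\|^2/4$, and thus the energy $E=E^++E^-$ and the cross helicity $H_c=E^+-E^-$. The absolute equilibrium has density proportional to $e^{-\alpha E-\gamma H_c}$, with $\alpha>|\gamma|$. It gives the same mean energy to every mode.

We call the modes with a given $m$ a *column*, and write $z=\sum_mz_m$, with $z_{-m}=\bar z_m$ and $\kappa_m=\mu m$. Column zero is a shear, $z^\sigma_0=Z^\sigma(y)\,\mathbf e_x$, where $Z^\sigma$ is a real trigonometric polynomial of zero mean and degree at most $N_0$. For $m\ge1$ we write

$$z_m=(-\partial_y,\partial_x)\big(e^{i\kappa_mx}\psi(y)\big),\qquad f_\eta=(\kappa_m^2+\eta^2)^{1/2}\,\hat\psi(\eta).$$

The $f_\eta$ are $d_m=2N_m+1$ orthonormal coordinates. In them, advection by a shear is $A(Z\mathbf e_x)=i\kappa_mH_m(Z)$, with

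$$H_m(Z)_{\eta\eta'}=\hat Z(\eta-\eta')\,\frac{\kappa_m^2+\eta\eta'}{\sqrt{(\kappa_m^2+\eta^2)(\kappa_m^2+\eta'^2)}}. \tag{3}$$

This matrix is Hermitian and traceless. It commutes with $\psi\mapsto\bar\psi$, and so acts as a real symmetric operator on real stream functions. Let $\lambda_{m,1}\ge\dots\ge\lambda_{m,d_m}$ be its eigenvalues, and $\varphi_{m,n}$ orthonormal eigenvectors with real stream functions $\psi_{m,n}$.

At $Z_*=2\cos y$, the matrix (3) is tridiagonal with positive off-diagonal entries. Its spectrum is therefore simple at $Z_*$ for every $\mu>0$, and hence simple for almost every $Z$. We expand each wave field on the eigenvectors of the opposite shear:

$$c^\sigma_{m,n}=\big(f^\sigma_m,\varphi_{m,n}(Z^{-\sigma})\big)=\sqrt{I^\sigma_{m,n}}\;e^{i\theta^\sigma_{m,n}},\qquad J=(Z^+,Z^-,I). \tag{4}$$

Let $\mathcal D$ be the set of $J$ for which all spectra are simple and all $I^\sigma_{m,n}>0$. Over $\mathcal D$, which accounts for almost all of phase space, $(J,\theta)$ are local analytic coordinates in which the volume element is a constant times $dJ\,d\theta$.

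## III. Arrest of thermalization by a strong uniform field

### A. The main result

**Theorem.** *For every truncation obeying (1) there is a finite set $\mathcal E$ of algebraic numbers with the following property. Let $\mu\notin\mathcal E$, let $\nu$ be a probability distribution of initial data that has a density, and let $\vartheta>0$. Then there are constants $b_*$ and $C$ such that, for every $b_0\ge b_*$, Eq. (2) has a union $\mathcal T$ of quasi-periodic invariant tori with $\nu(\mathcal T)\ge1-\vartheta$. Every solution in $\mathcal T$ satisfies*

$$\sup_{t\in\mathbb R}|J(t)-J(0)|\le\frac C{b_0}, \tag{5}$$

*and, with the eigenvectors evaluated at $Z^{-\sigma}(0)$,*

$$\left|\lim_{T\to\infty}\frac1T\int_0^T|f^\sigma_{m,\eta}|^2dt-\sum_nI^\sigma_{m,n}(0)\,|\varphi_{m,n}(\eta)|^2\right|\le\frac C{b_0}. \tag{6}$$

A transcendental aspect ratio is thus admissible at all resolutions at once. Since $\|z^\sigma_m\|^2=\sum_nI^\sigma_{m,n}$, each column keeps its energy forever, up to $O(1/b_0)$. According to (6), this energy is only redistributed along $k_y$.

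### B. The Orszag–Tang configuration

The flow used in [6], adapted to our box, has stream function $2(\cos\mu x+\cos y)$ and magnetic potential $2\cos\mu x+\cos2y$. It occupies the columns $|m|\le1$. Add to it any random perturbation that has a density and norm at most $\varrho$. With probability at least $1-\vartheta$, the energy in the columns $|m|\ge2$ then stays $O(\varrho^2+1/b_0)$ for all times. At equilibrium, for the disc truncation, these columns would hold a fraction $1-O(1/k_{\max})$ of the energy.

### C. Random initial conditions

Now take for $\nu$ the absolute equilibrium itself. If the flow is ergodic on a surface of constant $E$ and $H_c$, the time average of $\|z_1^+\|^2$ equals $d_1\|z^+\|^2/|\Lambda|$ almost everywhere on that surface. On $\mathcal T$, this average is within $O(1/b_0)$ of the initial value. The ergodic surfaces therefore have total probability at most

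$$\vartheta+\nu\Big\{\big|\,\|z_1^+\|^2-d_1\|z^+\|^2/|\Lambda|\,\big|\le C'/b_0\Big\}.$$

Since $\vartheta$ is arbitrary, their probability tends to zero as $b_0\to\infty$.

## IV. The three time scales

Put $\varepsilon=1/b_0$ and write (2) as $\dot z=\varepsilon^{-1}Lz+B_0(z)+B'(z)$, where $L=\sigma\partial_x$ and $B_0^\sigma=-A(z_0^{-\sigma})z^\sigma$. The quadratic map

$$Q^\sigma(w)=\sum_{m\ne0}\frac{A(w_m^{-\sigma})w^\sigma}{2i\sigma\kappa_m}$$

solves $DQ\cdot Lw-LQ=B'$. The change of variables $z=w+\varepsilon Q(w)$ therefore gives

$$\dot w=\varepsilon^{-1}Lw+B_0(w)+\varepsilon X_1(w)+\varepsilon^2X_2(w)+\cdots. \tag{7}$$

The series converges on bounded sets for small $\varepsilon$, and $X_j$ is a homogeneous polynomial of degree $j+2$. In particular, $X_1=D(B_0+B')\cdot Q-DQ\cdot B_0$.

The field $B_0$ is invariant under the fast flow $e^{tL}$, whereas $Q$ averages to zero. Only $DB'\cdot Q$ thus contributes to the average of $X_1$. Keeping the monomials in which the factors $w^{-\sigma}$ have zero total parallel wavenumber, we find

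$$\bar X_1^\sigma=\sum_{m\ne0}\frac1{2i\sigma\kappa_m}\Big[A(w_m^{-\sigma})A(w_{-m}^{-\sigma})+A\big(A(w_m^\sigma)w_0^{-\sigma}\big)\Big]w^\sigma. \tag{8}$$

From now on the coordinates (4) are built on $w$. The first two terms of (7) leave $J$ fixed and turn the angles at the rate $\varepsilon^{-1}\omega_{-1}+\omega_0$, where

$$(\omega_{-1})^\sigma_{m,n}=\sigma\kappa_m,\qquad(\omega_0)^\sigma_{m,n}=-\kappa_m\lambda_{m,n}(Z^{-\sigma}).$$

It already follows, for every $\mu$ and all data in a bounded set, that the shears and the column energies change by at most $C(1+|t|)/b_0$.

Two symmetries of (2) are inherited by (7).

- Replacing both Elsässer stream functions $\psi(x,y)$ by $\psi(-x,y)$ reverses time and acts as $(J,\theta)\mapsto(J,-\theta)$. Hence $\dot J$ is odd in $\theta$ and $\dot\theta$ is even.
- Translation invariance in $x$ allows only harmonics $e^{i\ell\cdot\theta}$ with $\ell$ in the lattice $\Gamma=\{\ell:\sum m\,\ell^\sigma_{m,n}=0\}$.

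We call a vector field with these two properties *admissible*.

The eigenvectors move with the shear, so that within a column

$$\dot c_n=(\dot f,\varphi_n)+\sum_{n'\ne n}\frac{\big(H_m(\dot Z^{-\sigma})\varphi_n,\varphi_{n'}\big)}{\lambda_n-\lambda_{n'}}\,c_{n'},\qquad\dot\theta_n=\operatorname{Im}\frac{\dot c_n}{c_n}. \tag{9}$$

In the variables $(J,\theta)$, the field $X_j$ is therefore a trigonometric polynomial with $|\ell|\le j+4$, where $|\ell|=\sum|\ell^\sigma_{m,n}|$.

The *nonlinear frequency shift* $\omega_1(J)$ is the average over $\theta$ of the coefficient of $\varepsilon$ in $\dot\theta$. Since $e^{tL}$ is a translation of $\theta$, it can be computed from (8). That field is at most cubic in the waves, and its shear component is quadratic in them. By (9), $\omega_1$ is affine in $I$.

## V. Resonances, or lack thereof

Call $\ell$ *column-constant* if $\ell^\sigma_{m,n}=\ell^\sigma_m$ does not depend on $n$. Since (3) is traceless, such a vector satisfies $\ell\cdot\omega_0\equiv0$. Let $\mathcal H$ be the space of real column-constant vectors with

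$$\sum_mm\,d_m\,\ell_m^+=\sum_mm\,d_m\,\ell_m^-=0. \tag{10}$$

These are exactly the column-constant vectors that lie in the span of $\Gamma$ and are orthogonal to $\omega_{-1}$. They are resonant on both of the first two time scales.

We shall prove that, for $\mu$ outside a finite set $\mathcal E$, the following hold for real vectors $\ell$ on every nonempty open subset of $\mathcal D$:

- **(P1)** If $\ell\cdot\omega_0$ is constant, then $\ell$ is column-constant.
- **(P2)** If $\ell\in\mathcal H$ and $\partial_I(\ell\cdot\omega_1)\equiv0$, then $\ell=0$.

It suffices to do so near $Z^+=Z^-=Z_*$. Indeed, regard the $\hat Z(l)$, $0<|l|\le N_0$, as independent complex variables. The set where all spectra are simple is then connected. Analytic continuation carries a relation from any point to $Z_*$, at the cost of permuting the labels within each column. Such a permutation does not affect either property.

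We first take $\mu$ small, and remove this restriction in §V E. When $m$ is fixed we write $N$, $d$ and $\kappa$ for $N_m$, $d_m$ and $\kappa_m$.

### A. A level crossing in a long box

Consider the real shears

$$Z_\zeta=2\cos y+2\mu^2\operatorname{Re}(\zeta e^{2iy}),$$

with $\zeta\in\mathbb C$ bounded, and a column with $N\ge1$. At $\mu=0$ the matrix $H_m(Z_\zeta)$ splits into the isolated site $\eta=0$ and two identical chains, $\eta>0$ and $\eta<0$. Each chain has the eigenvalues and eigenvectors

$$e_n=2\cos\frac{\pi n}{N+1},\qquad\xi_n(|\eta|)=\sqrt{\frac2{N+1}}\,\sin\frac{\pi n|\eta|}{N+1},\qquad1\le n\le N.$$

At order $\mu$, the site $0$ is coupled to the sites $\pm1$ with strength $\kappa=\mu m$. At order $\mu^2$, the only direct coupling between the chains is the entry $-\mu^2\zeta$ at $(1,-1)$ and its conjugate.

We apply analytic perturbation theory [20]. If $N$ is even, the eigenvalue $0$ is simple. If $N$ is odd, it is triple and splits at first order into $0$ and $\pm\sqrt2\,\kappa\,\xi_{(N+1)/2}(1)$.

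A double eigenvalue $e_n\neq0$ is governed by a Hermitian $2\times2$ block. Its diagonal entries are equal, by the symmetry $\psi\mapsto\bar\psi$. Its off-diagonal entry, the sum of the passage through the site $0$ and of the direct coupling, is

$$\mu^2\xi_n(1)^2\Big(\frac{m^2}{e_n}-\zeta\Big)+O(\mu^3). \tag{11}$$

The error estimate also holds for derivatives in $\zeta$.

Suppose $N\ge2$. Since $N_{m'}\le N$ for $m'\ge m$, every other pair in a column $m'\ge m$ has $m'^2/e_n$ either negative or strictly larger than $m^2/e_1$. Fix a thin neighborhood $\mathcal U$ of the segment $[0,m^2/e_1]$. For small $\mu$, the implicit function theorem gives a unique zero $\zeta_m\in\mathcal U$ of (11) for the top pair of column $m$, and (11) is a local diffeomorphism there. We conclude that:

1. All the columns $m'\ge m$ have simple spectrum on $\mathcal U$, except that $\lambda_{m,1}=\lambda_{m,2}$ at $\zeta_m$.
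2. The gap $\lambda_{m,1}-\lambda_{m,2}$ is comparable to $|\zeta-\zeta_m|$ near that point.
3. By choosing the direction in which $\zeta\to\zeta_m$, the two eigendirections can be made to approach any pair of orthogonal lines in the real eigenplane at $\zeta_m$.

### B. Permutations of the eigenvalues

Let $G$ be the group of permutations of the eigenvalues of a column with $N\ge1$ produced by loops in complex $Z$. We show that, for small $\mu$, it is transitive and primitive, that is, it preserves no nontrivial partition.

Expand $\chi=\det(\lambda-H_m)$ over disjoint cycles of sites. Its coefficients are rational functions of $\kappa^2$, and as $\kappa\to\infty$ every fraction in (3) tends to one. Each coefficient used below then tends to a nonempty sum of terms of one sign. It is therefore not identically zero, and does not vanish for small $\kappa>0$.

Keep only $\hat Z(l)=1$ and $\hat Z(-l')=t$, where $l,l'$ are coprime and $s=l+l'$ satisfies $d/2<s\le d$. The length of any cycle is a multiple of $s$. Cycles of length $s$ exist, namely the rotation by $l$ of $s$ consecutive sites. Hence

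$$\chi=\lambda^{d-s}(\lambda^s-\tau t^{\,l}),\qquad\tau\ne0.$$

When $t$ circles the origin, the $s$ nonzero roots undergo an $s$-cycle. This remains true when the loop is displaced slightly so as to avoid multiple roots.

For $N=1$ or $2$, the choice $(l,l')=(N,N+1)$ gives a $d$-cycle. As $d$ is prime, $G$ is primitive.

For $N\ge3$, take $(l,l')=(N,N-1)$. The square of the resulting permutation is a $(d-2)$-cycle $g$ with two fixed points.

If $G$ were not transitive, $\chi$ would then have a monic factor of degree one or two. Such a factor is homogeneous in $(\lambda,Z)$ and, like $\chi$, invariant under translations in $y$. It is thus either $\lambda$ or of the form $\lambda^2-\sum_lq_l\hat Z(l)\hat Z(-l)$. We exclude both.

- The determinant of $H_m$ contains the monomial $\hat Z(1)^{N+1}\hat Z(-1)^{N-1}\hat Z(-2)$, which comes from tiling the sites with one triple and $N-1$ pairs. So $\lambda$ is not a factor.
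- When only $\hat Z(1)$ and $\hat Z(1-N)$ are nonzero, the quadratic factor reduces to $\lambda^2$. But the cycles are then intervals of $N$ sites, and two disjoint ones fit, so that zero is a simple root of $\chi$.

Thus $G$ is transitive. The blocks of a nontrivial invariant partition have a common size dividing $d$, which is odd, so this size lies between $3$ and $d/3$. A block containing a fixed point of $g$ is invariant under $g$. Having at least three elements, it meets the long cycle and so contains it. This is impossible, and $G$ is primitive.

### C. The shear frequencies

We now prove (P1) for small $\mu$. The two signs $\sigma$ involve independent shears, and the eigenvalues are homogeneous of degree one. After absorbing the factors $\kappa_m$, it is enough to consider a relation

$$\sum_{m,n}\ell_{m,n}\lambda_{m,n}(Z)=0 \tag{12}$$

near $Z_*$. Columns on which $\ell$ is constant contribute nothing. Suppose that there are others, and let $m$ be the first.

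Assume $N\ge2$. The images of the pair $\{1,2\}$ under $G$ are the edges of a graph whose components form an invariant partition. By §V B this graph is connected, so some edge joins two different values of $\ell_{m,n}$. After continuing (12) around a loop, we may assume $\ell_{m,1}\ne\ell_{m,2}$.

Now continue (12) along $Z_\zeta$ to all of $\mathcal U\setminus\{\zeta_m\}$. The sum $\lambda_{m,1}+\lambda_{m,2}$ and all the other eigenvalues involved are smooth at $\zeta_m$. By (12), so is $\lambda_{m,1}-\lambda_{m,2}$. This contradicts its being comparable to $|\zeta-\zeta_m|$.

If $N=1$, then $m=M$ and no other column contributes. At $Z_*$ the eigenvalues are $\lambda,0,-\lambda$, whence $\ell_{M,1}=\ell_{M,3}$. Applying the 3-cycle in $G$ makes all three coefficients equal, again a contradiction.

### D. The nonlinear frequency shift

We next prove (P2) for small $\mu$. Two waves in one column beat against each other and make the shear oscillate, which in turn shifts their frequencies. We show that this shift diverges at the crossing.

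Fix $m\le M-1$, so that $N\ge7$, and take $Z^+=Z_*$ and $Z^-=Z_\zeta$. By (8) and (9), the coefficient of $I^+_{m,1}$ in $\ell\cdot\omega_1$ has two sources.

- The first term of (9) contributes in the columns with $\sigma=-$. This contribution is polynomial in $\varphi_{m,1}(Z^-)$, and so is bounded.
- The second term of (9) contributes only in the column $(m,+)$, through $n'=1$. Its denominators $\lambda_n-\lambda_1$ stay away from zero near $\zeta_m$, except for $n=2$.

To compute the term $n=2$, test (8) against a real shear $W$. If $\psi$ is the stream function of $w^+_m$, the contribution of this column to $(\dot Z^-,W)$ is

$$\frac\varepsilon\kappa\operatorname{Im}\big(A(w_m^+)W\mathbf e_x,\,A(w_m^+)Z_\zeta\mathbf e_x\big)=\varepsilon\kappa\operatorname{Im}\big(W'\psi,\,\Pi(Z_\zeta'\psi)\big).$$

Here $\Pi$ is the Fourier multiplier equal to $\eta^2/(\kappa^2+\eta^2)$ for $|\eta|\le N$ and to zero otherwise. The harmonics $\pm(\theta_1-\theta_2)$ of $\dot Z^-$ are therefore $\varepsilon\kappa\operatorname{Im}(c_1\bar c_2)\,Y$, where the shear $Y$ is defined by

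$$(Y,W)=\big(W'\psi_1,\Pi(Z_\zeta'\psi_2)\big)-\big(W'\psi_2,\Pi(Z_\zeta'\psi_1)\big). \tag{13}$$

The mean of $\operatorname{Im}(c_1/c_2)\operatorname{Im}(c_1\bar c_2)$ is $I_1/2$. Hence

$$\frac{\partial(\ell\cdot\omega_1)}{\partial I^+_{m,1}}=\ell_m^+\,\frac{\kappa\,\big(H_m(Y)\varphi_2,\varphi_1\big)}{2(\lambda_2-\lambda_1)}+O(1),\qquad\zeta\to\zeta_m. \tag{14}$$

Up to sign, $Y$ depends only on the plane spanned by $\varphi_1$ and $\varphi_2$, and so has a limit at $\zeta_m$. By item 3 of §V A, the fraction in (14) is unbounded provided that the compression of $H_m(Y)$ to this plane is not a scalar at $\zeta_m$.

We verify this condition in the limit $\mu\to0$. Write $\xi=\xi_1$ and $e=e_1$. The complexified plane is spanned by a vector close to $\xi$ on the right chain and by its conjugate. The component of the first vector at the site $0$ is $\kappa\xi(1)/e+O(\mu^2)$. Its stream function thus tends to the function $\Psi$ whose nonzero Fourier coefficients are

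$$\Psi_0=\frac{\xi(1)}e,\qquad\Psi_\eta=\frac{\xi(\eta)}\eta\quad(1\le\eta\le N).$$

We use the real basis $\sqrt2\operatorname{Re}\Psi$, $\sqrt2\operatorname{Im}\Psi$ in (13). Because $(W'\Psi,Z_*'\Psi)$ is real, the limit is

$$(Y,W)=2\operatorname{Im}\big(W'\Psi,\,(1-\Pi)(Z_*'\Psi)\big).$$

Now $1-\Pi$ projects on $\eta=0$ and $|\eta|>N$. It retains only two coefficients of $Z_*'\Psi$, namely $-i\Psi_1$ at $\eta=0$ and $i\Psi_N$ at $\eta=N+1$. It follows that $\hat Y(l)=-iy_l$ for $1\le l\le N_0$, where

$$y_l=l\,(\Psi_l\Psi_1-\Psi_{N+1-l}\Psi_N).$$

Using $\xi(N+1-\eta)=\xi(\eta)$, we obtain

$$y_l=\xi(1)\xi(l)\Big[1-\frac l{N(N+1-l)}\Big]\ge0\quad(l\le N),\qquad y_{N+1}=-\frac{(N+1)\,\xi(1)^2}{Ne},$$

and $y_l=0$ for larger $l$. The matrix element of $H_m(Y)$ between the two chains tends to $iS$, with

$$S=\sum_{l=2}^{N_0}y_l\,(\xi*\xi)(l).$$

Only the term $l=N+1$, if present, is negative, and the term $l=N-1$ outweighs it. To see this, put $c_N=e^2/2-1=\cos\frac{2\pi}{N+1}$, which is at least $1/\sqrt2$. Since $\xi(2)=e\,\xi(1)$, we have $y_{N-1}=(1+c_N)|y_{N+1}|$. Moreover $(\xi*\xi)(N+1)=1$. Squaring and summing the equation $\xi(\eta-1)+\xi(\eta+1)=e\,\xi(\eta)$ gives

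$$(\xi*\xi)(N-1)=\sum_\eta\xi(\eta)\xi(\eta+2)=c_N+\xi(1)^2.$$

Therefore

$$S\ge|y_{N+1}|\,\big[c_N(1+c_N)-1\big]>0.$$

The fraction in (14) is thus unbounded for small $\mu$. Under the hypothesis of (P2), the left side of (14) vanishes near $\zeta=0$, and by analyticity on all of $\mathcal U\setminus\{\zeta_m\}$. So $\ell_m^+=0$. Exchanging the two Elsässer fields only changes the sign of (8), so $\ell_m^-=0$ as well. This holds for every $m\le M-1$, and (10) then gives $\ell^\pm_M=0$.

### E. Other aspect ratios

Each of (P1) and (P2) states that a linear map is injective. The first sends $\ell$, modulo column-constant vectors, to the Taylor coefficients of positive order of $\ell\cdot\omega_0$ at $Z^\pm=Z_*$. The second sends $\ell\in\mathcal H$ to the Taylor coefficients of $\partial_I(\ell\cdot\omega_1)$ there.

The spectra at $Z_*$ are simple for every $\mu>0$. The entries of these maps are therefore analytic on $(0,\infty)$, and they are algebraic over $\mathbb Q(\mu)$. We have shown that each map has a maximal minor that is nonzero at some small $\mu$. Such a minor has finitely many zeros, all of them algebraic numbers. We take for $\mathcal E$ the set of $\mu$ at which one of the two maps fails to be injective.

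## VI. Construction of the tori

Let $\mu\notin\mathcal E$, and fix a closed cube in $\mathcal D$. By analyticity and compactness there is an integer $r\ge1$ such that, at every point of this cube:

- a combination $\ell\cdot\omega_0$ whose derivatives of orders $1,\dots,r$ vanish is constant;
- a combination $\partial_I(\ell\cdot\omega_1)$ whose derivatives of orders $0,\dots,r-1$ vanish is identically zero.

Let $R$ be the exponent associated with $r$ in the Appendix. We first make the angle dependence smaller than a large power of $\varepsilon$.

### A. Removing the angles to high order

Consider an admissible field $\dot J=g$, $\dot\theta=\omega(J)+h$. Let $g^\flat$ and $h^\flat$ be trigonometric polynomials of zero mean with the same symmetries. Take the zero-mean solutions of

$$\omega\cdot\partial_\theta U=g^\flat,\qquad\omega\cdot\partial_\theta V=h^\flat+D\omega\,U, \tag{15}$$

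and put $\Phi(J,\theta)=(J+U,\theta+V)$. As $U$ is even and $V$ is odd, the pulled-back field is admissible. It equals

$$(0,\omega)+(D\Phi)^{-1}\Big(g\circ\Phi-g^\flat,\ \ h\circ\Phi-h^\flat+\omega(J+U)-\omega-D\omega\,U\Big). \tag{16}$$

Suppose that $g$ and $h$ start at order $\varepsilon^q$. Move the mean of the leading term of $h$ into $\omega$, and take the remaining leading terms for $g^\flat$ and $h^\flat$. Throughout the process,

$$\omega=\varepsilon^{-1}\omega_{-1}+\omega_0+\varepsilon\omega_1+O(\varepsilon^2),$$

and the derivatives of $\omega$ are bounded because $\omega_{-1}$ is constant.

By (P1) and (P2), the leading term of $\ell\cdot\omega$ for $\ell\in\Gamma\setminus\{0\}$ is a nonzero analytic function times $\varepsilon^{-1}$ or $1$ if $\ell\notin\mathcal H$, and times $\varepsilon$ if $\ell\in\mathcal H$. Finitely many steps involve finitely many harmonics. We work on any closed subcube $D$ that avoids the zeros of the corresponding functions. These zeros form a closed set of measure zero.

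For $q=1$ the harmonics obey $|\ell|\le5$. For $q=2$ they come from $X_2$ or from products of two first-order terms, and obey $|\ell|\le10$. By (10), however, a nonzero integer vector of $\mathcal H$ occupies at least two columns of the same sign, so that $|\ell|\ge d_{M-1}\ge15$. No such vector occurs in the first two steps. There $U,V=O(\varepsilon^q)$, and the remainder in (16) is $O(\varepsilon^{q+1})$.

For $q\ge3$ we have $U=O(\varepsilon^{q-1})$ and $V=O(\varepsilon^{q-2})$. The remainder is $O(\varepsilon^{q+1}+\varepsilon^{2q-2})=O(\varepsilon^{q+1})$.

At each step the remainder is again a convergent series in $\varepsilon$ whose coefficients are trigonometric polynomials. After finitely many steps, a transformation within $O(\varepsilon)$ of the identity achieves $g,h=O(\varepsilon^{4R})$ on a fixed complex neighborhood of $D$ times the torus. We finally move the mean of $h$ into $\omega$.

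### B. End of the proof

There is a constant $c>0$ such that, for small $\varepsilon$,

$$\max_{|\beta|\le r}\big|\partial_J^\beta(\ell\cdot\omega)(J)\big|\ge c\,\varepsilon|\ell|\qquad(J\in D,\ \ell\in\operatorname{span}\Gamma). \tag{17}$$

Otherwise the left side would be $o(\varepsilon)$ along a sequence $\varepsilon\to0$, with convergent points and with unit vectors converging to some $\ell$. The term $\beta=0$ gives $\ell\cdot\omega_{-1}=0$. The terms $|\beta|\ge1$ show that $\ell\cdot\omega_0$ is constant, so $\ell\in\mathcal H$ by (P1). Derivatives containing a factor $\partial_I$ annihilate $\omega_{-1}$ and $\omega_0$. Dividing them by $\varepsilon$ yields $\partial_I(\ell\cdot\omega_1)\equiv0$, which contradicts (P2).

Multiply the vector field by $\varepsilon^2$, which only rescales time. The result of the Appendix then applies with $\delta=\varepsilon^4$. All our changes of variables are $O(\varepsilon)$-close to the identity in $C^1$. Back in the variables $z$, invariant tori thus cover the region $J\in D$ up to a volume that tends to zero. Finitely many such regions carry $\nu$-probability at least $1-\vartheta/2$. Since $\nu$ has a density, $\nu(\mathcal T)\ge1-\vartheta$ for all large $b_0$.

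On each torus, uniformly in time,

$$J(t)=J(0)+O(\varepsilon),\qquad\theta(t)=\theta(0)+\omega_\infty t+O(\varepsilon),$$

where $\omega_\infty=\varepsilon^{-1}\omega_{-1}+\omega_0(J(0))+O(\varepsilon)$. This gives (5). The frequencies within a column are distinct, so the cross terms in $|\sum_nc_n\varphi_n(\eta)|^2$ have time average $O(\varepsilon)$. This gives (6) and completes the proof.

## VII. Conclusions

We have shown that a sufficiently strong uniform field stops the thermalization of truncated 2D MHD, for most initial data and all but finitely many aspect ratios. The slowing-down found in [6] then becomes a permanent arrest. The system retains the shears and the wave intensities $I$ as approximate invariants for all times, and the spectrum (6) replaces equipartition. Three questions are left open.

(i) We have not determined whether the square box used in [6] belongs to $\mathcal E$. At a given resolution, all other aspect ratios close enough to one are covered. For $\mu=1$ itself, the theorem holds as soon as the two maps of §V E are injective.

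(ii) The threshold $b_*$ depends on the resolution, and we have not estimated it. The theorem is therefore compatible with the relaxation observed in [6] at $b_0=16$. It also says nothing about an individual initial condition, such as the unperturbed Orszag–Tang vortex.

(iii) Equation (6) describes a redistribution along $k_y$ alone. It would give a flat spectrum if the eigenvectors of (3) were evenly spread over $\eta$ at high resolution. This would account for the spectral index near zero measured in [6] (see also [9]), but we have not proved it.

## Appendix: The iteration

We need the reversible KAM theorem with a polynomial dependence on the nondegeneracy constant. The argument is classical in substance [14–17], and we include it to make this dependence explicit.

*Let there be $n$ angles, and let $r\ge1$. There is an integer $R=R(n,r)$ with the following property. Let $D$ be a closed cube, $a>0$, and $\delta$ sufficiently small. Suppose that the admissible field $\dot J=g$, $\dot\theta=\omega(J)+h$ is analytic within complex distance $a$ of $D\times\mathbb T^n$, and that there $|\omega|\le1$, $|g|,|h|\le\delta^R$, and $h$ has zero mean. Suppose also that*

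$$\max_{|\beta|\le r}|\partial^\beta(\ell\cdot\omega)(J)|\ge\delta|\ell|\qquad(J\in D,\ \ell\in\Gamma). \tag{A1}$$

*Then all of $D\times\mathbb T^n$, except a volume $O(\delta)$, lies on invariant tori. Each is the image of some $\{J\}\times\mathbb T^n$ under a map $\delta$-close to the identity, and carries a linear flow of frequency $\omega(J)+O(\delta^R)$.*

To prove this, set

$$\delta_j=\delta^{(3/2)^j},\qquad p=r(n+4),\qquad\rho_j=\delta_j^{\,p+1},\qquad a_j=\tfrac a2(1+2^{-j}).$$

We construct decreasing compact sets $D_j$, with $D_0=D$, and admissible fields $(g_j,\omega^{(j)}+h_j)$ analytic on

$$\Omega_j=\{\operatorname{dist}(J,D_j)<\rho_j,\ |\operatorname{Im}\theta|<a_j\}.$$

The inductive hypothesis is that $h_j$ has zero mean, and that $g_j$, $h_j$ and (for $j\ge1$) $\omega^{(j)}-\omega^{(j-1)}$ are bounded by $\delta_j^R$ on $\Omega_j$.

Given stage $j$, define

$$D_{j+1}=\big\{J\in D_j:\ |\ell\cdot\omega^{(j)}(J)|\ge\delta_j^{\,p}|\ell|\ \text{ for }\ell\in\Gamma,\ 0<|\ell|\le1/\delta_j\big\}.$$

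For $R$ large, Cauchy's estimates bound the first two derivatives of $\omega^{(j)}$, uniformly in $j$, within $\rho_j/2$ of $D_j$. The divisors therefore remain at least $\delta_j^{\,p}|\ell|/2$ within $\rho_j/2$ of $D_{j+1}$.

Solve (15) with $g^\flat,h^\flat$ the truncations of $g_j,h_j$ to $|\ell|\le1/\delta_j$. Within $\rho_j/4$ of $D_{j+1}$, and for $|\operatorname{Im}\theta|<(a_j+a_{j+1})/2$, the functions $U,V$ and their first derivatives are at most $\delta_j^{R-c}$. Here $c$ depends only on $n$ and $r$. The resulting map $\Phi_j$ sends $\Omega_{j+1}$ injectively into $\Omega_j$.

In (16) the Fourier tails are $O(e^{-\delta_j^{-1/2}})$. The other terms are at most $\delta_j^{2R-c}$, after enlarging $c$. If $R\ge2c+1$, the whole remainder is less than $\delta_{j+1}^R/2$. Moving its mean into the frequency closes the induction.

We next estimate the volume removed. Multiply each increment $\omega^{(i)}-\omega^{(i-1)}$ by a smooth cutoff equal to one on $D_i$ and supported within $\rho_i/2$ of it. The product has $C^{r+1}$ norm at most $C\delta_i^R\rho_i^{-r-1}\le\delta_i^2$, for $R$ large. Thus $\omega^{(j)}$ agrees on $D_j$ with a function on $D$ that has bounded $C^{r+1}$ norm and obeys (A1) with $\delta/2$.

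Divide $D$ into cubes of side $c'\delta$. On each of them, some directional derivative of $\ell\cdot\omega^{(j)}/|\ell|$, of order $i\le r$, stays above $c'\delta$ in modulus. Let $t\ll\delta$. If $i=0$, this function is never smaller than $t$ on the cube. If $i\ge1$, it is smaller than $t$ on a length at most $C(t/\delta)^{1/i}$ of each line in that direction, by the usual one-dimensional sublevel estimate [16]. Summing over the cubes gives

$$\operatorname{vol}\big\{J\in D_j:\ |\ell\cdot\omega^{(j)}|<t|\ell|\big\}\le C\delta^{-2}t^{1/r}.$$

Taking $t=\delta_j^{\,p}$ and summing over $O(\delta_j^{-n})$ harmonics, we find $\operatorname{vol}(D_j\setminus D_{j+1})\le C\delta_j^2$. Hence $D_\infty=\bigcap_jD_j$ misses only a volume $O(\delta^2)$ of $D$.

Finally, the maps $\Phi_0\circ\dots\circ\Phi_j$ are injective and $O(\delta^2)$-close to the identity in $C^1$. They converge uniformly on $D_\infty\times\{|\operatorname{Im}\theta|<a/2\}$, while $g_j,h_j\to0$ and $\omega^{(j)}$ converges. The limit map therefore sends each $\{J\}\times\mathbb T^n$, $J\in D_\infty$, to an invariant torus with linear flow.

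The union of these tori is compact, and each of its neighborhoods contains the images of $D_\infty\times\mathbb T^n$ for large $j$. Its volume is thus at least $\operatorname{vol}(D\times\mathbb T^n)-O(\delta^2)$. It also lies within distance $\delta$ of $D\times\mathbb T^n$, which proves the statement.
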